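\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\e{\mathrm e}
\def\eps{\varepsilon}
\def\calB{\mathcal B}
\def\calE{\mathcal E}
\def\calH{\mathcal H}
\def\calK{\mathcal K}
\def\calL{\mathcal L}
\def\calQ{\mathcal Q}
\def\calT{\mathcal T}
\def\calV{\mathcal V}
\def\HS{\mathrm{HS}}
\def\wt{\widetilde}
\def\wh{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Regularized dynamical parametric approximation\\
without the curse of dimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

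\begin{document}
\maketitle

\begin{abstract}
Evolving neural networks are applied to partial differential equations in the
expectation that they escape the curse of dimensionality. The available error
bounds settle neither this question nor convergence, because they contain a
defect whose smallness has to be assumed or checked afterwards. This paper
bounds the defect a priori. We consider Kolmogorov equations on the
$d$-dimensional torus with constant diffusion and with trigonometric drift and
potential whose components have bounded Barron norms. We prove that the
regularized parametric implicit Euler method, applied to an average of deep
residual networks with one auxiliary scalar output, reaches accuracy $\eta$ at
a cost that is polynomial in $d$, the size of the data and $1/\eta$. All
weights evolve, each step solves one linear least-squares problem, and the
errors of time stepping and Monte Carlo quadrature are included. A linear
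space that serves the same class of equations must have exponentially large
dimension. For semilinear equations, the method converges for all
square-integrable initial data. The proofs rest on an inequality between the
defect and the divergence of the parameter flow. It shows that the
instability of this flow is what allows the approximation to follow a
diffusion.
\end{abstract}

\section{Introduction}

The Dirac--Frenkel principle approximates the solution of an evolution
equation $\dot y=f(y)$ by a parametrized function $u(t)=\Phi(\theta(t))$. When
$\Phi$ is a neural network, one speaks of evolutional networks or neural
Galerkin schemes \cite{DZ,BPV}. Since $\Phi'(\theta)$ is then nearly singular,
the parameter velocity is computed from a regularized problem,
\[
\delta^2=\|\Phi'(\theta)\dot\theta-f(\Phi(\theta))\|^2
+\eps^2\|\dot\theta\|_\calQ^2\to\min .
\]
Feischl, Lasser, Lubich and Nick \cite{FLLN} analysed this approach, and Lubich
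and Nick \cite{LN} extended it to implicit integrators for stiff problems. They
bound the error by the time discretization error plus the defect size $\delta$.
In \cite{LN}, smallness of $\delta$ is a modeling assumption. This leaves three
questions open. Does the defect tend to zero when the network is enlarged? If
so, is the cost polynomial in the space dimension, which is the main reason for
using networks? And can solutions of low regularity be treated, for which no
convergence was observed in \cite{LN}?

Approximation theorems for networks do not answer these questions. They say that
good parameters exist, whereas the defect depends on the tangent space at the
parameters that the method actually visits. These solve a severely ill-posed
differential equation and need not stay near any prescribed path.

We give positive answers for a class of equations
\[
\partial_ty=\tr(\Sigma\Sigma^\top\nabla^2y)+b(x)\cdot\nabla y+G(x,y)
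\qquad\text{on }\T^d .
\]
The parametrization is an average of $N$ residual networks, which start as
slightly and randomly perturbed copies of one network for the initial value.
The integrator is the parametric implicit Euler method of \cite{LN} with one
Gau\ss--Newton iteration per step. For $G(x,y)=V(x)y$, our main result
(Theorem~\ref{thm:main} and Corollary~\ref{cor:cost}) states that the root mean
square error in a weighted $L^2$ norm is at most $C\eta$ after
$O((s/\eta)^c)$ operations. Here $s$ bounds the dimension and the size of the
data, $c$ is an absolute constant, and $C$ does not depend on the dimension.
The network and its initialization depend on the frequencies that may occur in
$b$ and $V$, but not on their Fourier coefficients. No method that works in a
fixed linear space can match this (Proposition~\ref{prop:linear}). For
Lipschitz nonlinearities $G$ we obtain convergence for all initial values in
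$L^2$ (Corollary~\ref{cor:weak}).

Two ideas make this possible. The first concerns the stiff part, which in
general is far from the tangent space. We show that its contribution to
$\delta^2$ is, up to small terms, $\eps^2/N$ times the \emph{divergence} of the
vector field for the parameters. A persistent defect would therefore inflate
volumes in the parameter space at an enormous rate. There is no room for this,
since the regularization limits the distance that the parameters can travel. So
the defect is small on average over the starting values. This argument applies
to every sufficiently smooth architecture and needs no knowledge of where the
parameters go.

The second idea concerns drift and potential. They are nearly tangent to a
residual network as long as the layers next to its input are nearly unused. We
let the network report, in one additional scalar output, how much weight and
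depth it has used. This output is given the time derivative zero as its target,
which adds one row to the least-squares problem and keeps enough layers
available.

\subsubsection*{Related work}

Quasi-optimality of the Dirac--Frenkel approximation is known for manifolds of
bounded curvature \cite{Lub05}. For irregular parametrizations, the bounds in
\cite{FLLN,LN,ZCVP,RP} involve either the computed defect or an assumed
approximation property of the tangent spaces; see also the survey \cite{HPU}.
We know of no earlier proof that a Dirac--Frenkel scheme for deep networks
attains a given accuracy at a cost that is polynomial in the dimension.

Networks of polynomial size that approximate solutions of Kolmogorov equations
with constant diffusion and nonlinear drift were constructed by Jentzen,
Salimova and Welti \cite{JSW}, and in residual form in \cite{BS}. Our use of an
average of residual networks comes from these constructions, which do not
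analyse a training method. For equations of Black--Scholes type, polynomial
bounds are known for exact empirical risk minimizers \cite{BGJ} and for random
feature networks, in which only the output layer is trained \cite{Gon}.
Convergence of training for physics-informed networks has recently been proved
via infinite-width limits \cite{SSC,RSS}.

Our volume argument is closest to the work of Banerjee, Balasubramanian and
Ghosal \cite{BBG} on Stein variational gradient descent, and to its extension to
the regularized version of that sampler by He, Balasubramanian, Banerjee and
Ghosal \cite{HBBG}. From them we take the idea of following the entropy of the
joint law of all particles and of treating their self-interaction as an error
term. These papers bound the distance of time averages from an equilibrium
measure. We use the idea to bound the defect, and with it the error along a
time-dependent solution, for general parametrizations and without an
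equilibrium. Treating a time step as a change of variables goes back at least
to \cite{KSALG}, and deterministic particle motion was used to represent
diffusion in \cite{DM}. Appending identity layers in order to enlarge a tangent
space is familiar from adaptive variational quantum dynamics \cite{Yao}; here
the architecture stays fixed.

\subsubsection*{Outline}

Section~\ref{sec:setting} fixes the abstract setting.
Section~\ref{sec:volume} relates the defect to volume growth, and
Section~\ref{sec:cont} deduces an a priori error bound in continuous time, with
the heat equation as a first application. Section~\ref{sec:kolm} introduces the
network and the integrator for Kolmogorov equations, and
Section~\ref{sec:reduced} shows that this network satisfies the hypothesis of
the abstract theory. Section~\ref{sec:error} proves the fully discrete error
bound and its consequences.

\section{Mathematical setting}\label{sec:setting}

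\subsection{Evolution problem}

As in \cite{LN}, we consider
\begin{equation}\label{ivp}
\dot y=f(y)=Ay+g(y),\qquad y(0)=y_0,\qquad 0\le t\le T,
\end{equation}
in a real Hilbert space $\calH$. The operator $A$ generates a contraction
semigroup, and $g:\calH\to\calH$ has the Lipschitz constant $L_g$. We denote
the mild solution by $y$ and assume no further regularity.

\subsection{Evolving parametrization}

We use averages of $N$ copies of a map $\sigma:\R^q\to\calH$, called the
\emph{block}:
\begin{equation}\label{Phi}
\Phi(\theta)=\frac1N\sum_{j=1}^N\sigma(\theta^j),\qquad
\theta=(\theta^1,\dots,\theta^N)\in\calQ=\R^{qN},\qquad
\|\theta\|_\calQ^2=\frac1N\sum_{j=1}^N|\theta^j|^2 .
\end{equation}
Here $|\cdot|$ is the Euclidean norm. A block can be a single neuron or a whole
deep network. We assume that $\sigma$ is of class $C^2$ and takes values in
$D(A)$, that $f\circ\Phi$ is of class $C^1$, and that for some $\Lambda\ge1$
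and all arguments
\begin{equation}\label{Lambda}
\sum_{i}\|\partial_i\sigma\|^2\le\Lambda^2,\qquad
\sum_{i,k}\|\partial_i\partial_k\sigma\|^2\le\Lambda^2,\qquad
\|(f\circ\Phi)'\|_\HS\le\Lambda .
\end{equation}
Adjoints and Hilbert--Schmidt norms refer to the inner product of $\calQ$. In
particular,
\[
\|\Phi'(\theta)\|_\HS^2=\frac1N\sum_{j,i}\|\partial_i\sigma(\theta^j)\|^2
\le\Lambda^2\qquad\text{for every }N .
\]
Nothing is assumed about the rank or the small singular values of $\Phi'$.

For $0<\eps\le1$, the \emph{defect size} is given by
\begin{equation}\label{delta}
\delta(\theta)^2=\min_{v\in\calQ}\Bigl(\|\Phi'(\theta)v-f(\Phi(\theta))\|^2
+\eps^2\|v\|_\calQ^2\Bigr).
\end{equation}
With $J=\Phi'(\theta)$ and $M=J^*J+\eps^2I$, the minimizer is
$v(\theta)=M^{-1}J^*f(\Phi(\theta))$. The regularized dynamical parametric
approximation of \cite{FLLN} is
\begin{equation}\label{flow}
\dot\theta=v(\theta),\qquad \theta(0)=\theta_0,\qquad u(t)=\Phi(\theta(t)).
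\end{equation}
The field $v$ is $C^1$ and grows at most linearly, because
$\eps\|v(\theta)\|_\calQ\le\|f(\Phi(\theta))\|$. Hence \eqref{flow} has a global
flow of $C^1$ diffeomorphisms. We will also use the effective rank
\begin{equation}\label{neps}
n_\eps=\max\Bigl\{1,\ \sup_\theta\tr(M^{-1}J^*J)\Bigr\}\le\Lambda^2/\eps^2 .
\end{equation}

\subsection{Starting values}

We suppose that $\sigma(0)$ approximates $y_0$, and start from perturbed copies
of this block. For some $0<\zeta\le1$,
\begin{equation}\label{start}
\theta_0\ \text{ is uniformly distributed in the cube }\
[-\zeta/2,\zeta/2]^{qN}.
\end{equation}

\section{Defect size and volume growth}\label{sec:volume}

Consider the averaged Laplacian of the block \emph{with respect to its
parameters},
\[
\Xi(\theta)=\frac1N\sum_{j=1}^N\sum_{i=1}^q\partial_i^2\sigma(\theta^j)\in\calH .
\]
We define the \emph{reduced defect size} by subtracting it from the vector field:
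\begin{equation}\label{delta-star}
\delta_*(\theta)^2=\min_{\wt v\in\calQ}
\Bigl(\|\Phi'(\theta)\wt v+\Xi(\theta)-f(\Phi(\theta))\|^2
+\eps^2\|\wt v\|_\calQ^2\Bigr).
\end{equation}
Neither $\Xi$ nor $\delta_*$ appears in the algorithm. At a given point,
$\delta_*$ can vanish while $\delta$ is of order one. The next lemma shows that
the flow must then expand volume.

\begin{lemma}[Defect and divergence]\label{lem:div}
Let $\gamma=\Lambda n_\eps/N$. At every $\theta\in\calQ$,
\begin{equation}\label{div}
\delta^2\le\frac{2\eps^2}{N}\,\dv v+2\delta_*^2+\eps^2+9\gamma^2 .
\end{equation}
\end{lemma}

\begin{proof}
(i) Write $f$ for $f(\Phi(\theta))$ and let $r=f-Jv$. The normal equations read
\begin{equation}\label{normal}
J^*r=\eps^2v .
\end{equation}
They give $\delta^2=\|r\|^2+\eps^2\|v\|_\calQ^2=\langle r,f\rangle$. For every
$\wt v\in\calQ$ we therefore have
\[
\delta^2=\langle r,\Xi\rangle+\langle r,f-\Xi-J\wt v\rangle
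+\eps^2\langle v,\wt v\rangle_\calQ .
\]
Taking the minimizer of \eqref{delta-star} and using the Cauchy--Schwarz
inequality, we obtain
\begin{equation}\label{step1}
\delta^2\le\langle r,\Xi\rangle+\delta\delta_* .
\end{equation}

(ii) The components of $J^*r$ are $\langle r,\partial_i\sigma(\theta^j)\rangle$.
Differentiating \eqref{normal} with respect to $\theta$ thus yields
\[
Mv'=H+J^*Z,\qquad Z=(f\circ\Phi)'(\theta)-\Phi''(\theta)(\,\cdot\,,v),
\]
where $H$ is block diagonal with the $q\times q$ blocks
$H^j=\bigl(\langle r,\partial_i\partial_k\sigma(\theta^j)\rangle\bigr)_{i,k}$.
By the definition of $\Xi$ and by \eqref{Lambda},
\[
\tr H=N\langle r,\Xi\rangle,\qquad \|H\|\le\Lambda\|r\|\le\Lambda\delta .
\]
Furthermore,
\[
\|\Phi''(\theta)(\,\cdot\,,v)\|_\HS^2
=\frac1N\sum_{j,i}\Bigl\|\sum_k\partial_i\partial_k\sigma(\theta^j)\,v^j_k\Bigr\|^2
\le\Lambda^2\|v\|_\calQ^2 ,
\]
so that $\|Z\|_\HS\le\Lambda(1+\delta/\eps)$.

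(iii) Let $\Pi=M^{-1}J^*J$. This matrix is positive semidefinite,
$\tr\Pi\le n_\eps$, and $\eps^2M^{-1}=I-\Pi$. Hence
\[
\eps^2\dv v=\tr H-\tr(\Pi H)+\eps^2\tr(M^{-1}J^*Z).
\]
The second term is at most $n_\eps\Lambda\delta$ in absolute value. Since
$\|M^{-1}J^*\|_\HS^2=\tr(M^{-1}\Pi)\le n_\eps/\eps^2$, the third is at most
$\sqrt{n_\eps}\,\Lambda(\eps+\delta)$ in absolute value. With \eqref{step1} we
arrive at
\[
\delta^2\le\frac{\eps^2}N\dv v+\delta\delta_*+2\gamma\delta+\gamma\eps .
\]
The result follows from $\delta\delta_*\le\frac14\delta^2+\delta_*^2$,
$2\gamma\delta\le\frac14\delta^2+4\gamma^2$ and
$\gamma\eps\le\frac12\gamma^2+\frac12\eps^2$.
\end{proof}

On the other hand, an injective map can only expand the initial cube by moving
its points far away.

\begin{lemma}[Volume bound]\label{lem:volume}
Let $\varphi:\calQ\to\calQ$ be injective and $C^1$ with $\det\varphi'>0$, and
let $\theta_0$ be distributed as in \eqref{start}. Then
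\[
\frac1N\,\E\log\det\varphi'(\theta_0)\le q\log\frac2\zeta
+\E\|\varphi(\theta_0)\|_\calQ^2 .
\]
\end{lemma}

\begin{proof}
By the change of variables formula,
\[
\E\Bigl[\e^{-N\|\varphi(\theta_0)\|_\calQ^2}\det\varphi'(\theta_0)\Bigr]
\le\zeta^{-qN}\int_{\R^{qN}}\e^{-|\theta|^2}\,d\theta\le(2/\zeta)^{qN}.
\]
Take logarithms and apply Jensen's inequality.
\end{proof}

\section{Error bound in continuous time}\label{sec:cont}

\subsection{Preparation: A Gronwall argument}

We state the following lemma so that it also covers the time-discrete method.
Let $\theta(t)$ be a random, continuous and piecewise $C^1$ path in $\calQ$,
with $\theta$ and $\dot\theta$ bounded on $[0,T]$ by a deterministic constant.
Set
\begin{equation}\label{hat}
\begin{aligned}
\wh\delta(t)^2&=\|\Phi'(\theta(t))\dot\theta(t)-f(\Phi(\theta(t)))\|^2
+\eps^2\|\dot\theta(t)\|_\calQ^2,\\
e(t)&=\|\Phi(\theta(t))-y(t)\|+\eps\|\theta(t)\|_\calQ .
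\end{aligned}
\end{equation}

\begin{lemma}[Error propagation]\label{lem:gronwall}
Let $\lambda\ge\max\{8,L_g\}$ and $K\ge0$. Suppose that for $0\le t\le T$
\begin{equation}\label{closure}
\E\int_0^t\wh\delta^{\,2}\le K+4\,\E e(t)^2+12\lambda^2\int_0^t\E e^2 .
\end{equation}
Then both $\E\max_{t\le T}e(t)^2$ and $\lambda^{-1}\E\int_0^T\wh\delta^{\,2}$ are
bounded by $\bigl(2\,\E e(0)^2+K\bigr)\e^{32\lambda T}$.
\end{lemma}

\begin{proof}
The function $\Phi(\theta(t))$ satisfies \eqref{ivp} up to the residual that
appears in \eqref{hat}. By the variation-of-constants formula and
$\|\e^{tA}\|\le1$,
\[
e(t)\le\bar e(t):=e(0)+\int_0^t\bigl(\lambda e+\sqrt2\,\wh\delta\,\bigr).
\]
The function $\bar e$ is nondecreasing and
$(\bar e^2)'\le4\lambda\bar e^2+\wh\delta^{\,2}/\lambda$. For
$\phi(t)=\E\bar e(t)^2$, \eqref{closure} gives
\[
\phi(t)\le\phi(0)+\frac K\lambda+\frac4\lambda\,\phi(t)+16\lambda\int_0^t\phi .
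\]
As $\lambda\ge8$, this implies $\phi(t)\le2\phi(0)+K+32\lambda\int_0^t\phi$, and
so $\phi(t)\le(2\phi(0)+K)\e^{32\lambda t}$. Inserting this into
\eqref{closure} and using $5+\frac38\lambda\le\lambda$ gives the second bound.
\end{proof}

\subsection{Global error}

\begin{theorem}[A priori bound for error and defect]\label{thm:cont}
In the setting of Section~\ref{sec:setting}, suppose that there are
$\lambda\ge\max\{8,L_g\}$ and $\rho\in L^2(0,T)$ with
\begin{equation}\label{hyp}
\delta_*(\theta)\le\rho(t)+\lambda\|\Phi(\theta)-y(t)\|
\qquad\text{for all }\theta\in\calQ,\ 0\le t\le T .
\end{equation}
Then the approximation \eqref{flow} with starting values \eqref{start} satisfies
\[
\E\max_{t\le T}\|u(t)-y(t)\|^2+\E\int_0^T\delta(\theta(t))^2\,dt\le C\calE^2,
\]
where $C$ depends only on $\lambda$ and $T$, and
\begin{equation}\label{calE}
\calE^2=\|\sigma(0)-y_0\|^2+\int_0^T\rho^2+q\Lambda^2\zeta^2
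+q\eps^2\log\frac2\zeta+\Bigl(\frac{\Lambda n_\eps}N\Bigr)^2 .
\end{equation}
\end{theorem}

\begin{proof}
Here $\wh\delta(t)=\delta(\theta(t))$. By Liouville's formula, the flow
$\varphi_t:\theta_0\mapsto\theta(t)$ satisfies
$\log\det\varphi_t'(\theta_0)=\int_0^t\dv v(\theta(t'))\,dt'$. We integrate
\eqref{div} along the trajectory, take expectations, and use
Lemma~\ref{lem:volume} and \eqref{hyp}. This gives
\[
\E\int_0^t\wh\delta^{\,2}\le2q\eps^2\log\frac2\zeta+2\,\E e(t)^2
+4\int_0^T\rho^2+4\lambda^2\int_0^t\E e^2+T(\eps^2+9\gamma^2).
\]
So \eqref{closure} holds with $K\le9(1+T)\calE^2$. Since
\begin{equation}\label{e0}
e(0)\le\|\sigma(0)-y_0\|+\Lambda\sqrt q\,\zeta ,
\end{equation}
Lemma~\ref{lem:gronwall} yields the result.
\end{proof}

\subsection{Case study: The heat equation}

Let $\T^d=(\R/2\pi\mathbb Z)^d$ and $\calH=L^2(\T^d)$ with the normalized
Lebesgue measure, and let $f(y)=\Delta y$. Let $F(x,w)$ be any $C^3$ network
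with weights $w\in\R^p$. Suppose that $s\ge1$ bounds $d$, $p$ and all partial
derivatives of $F$ up to order three. We give the network a trainable input
shift and take
\begin{equation}\label{heat-block}
\sigma(a,\xi)=F(\,\cdot+a,\sqrt\eps\,\xi),\qquad (a,\xi)\in\R^d\times\R^p .
\end{equation}
The scaling means that $\dot w$ is penalized more strongly than $\dot a$.

\begin{corollary}[Rates for the heat equation]\label{cor:heat}
With $\eps=\zeta=N^{-1/3}$ and $C$ depending only on $T$,
\[
\Bigl(\E\max_{t\le T}\|u(t)-y(t)\|^2\Bigr)^{1/2}
\le C\|F(\cdot,0)-y_0\|+Cs^9N^{-1/3}\sqrt{\log(2N)} .
\]
Suppose in addition that the Fourier coefficients in $x$ of the first partial
derivatives of $F$ decay exponentially, uniformly in $w$. Then, for fixed $d$
and $F$, the choice $\eps=\zeta=1/N$ gives the same bound with the last term
replaced by $O(N^{-1}\log^dN)$.
\end{corollary}

\begin{proof}
The bounds \eqref{Lambda} hold with $\Lambda=2s^3$. The Laplacians of
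\eqref{heat-block} with respect to $a$ and $x$ coincide. Taking $\wt v=0$ in
\eqref{delta-star} therefore gives
$\delta_*\le\eps\sup_w\|\Delta_wF\|\le\eps s^2$. The first claim follows from
Theorem~\ref{thm:cont} and \eqref{neps}.

For the second, let $P$ be the orthogonal projection onto trigonometric
polynomials of degree $O(\log(2/\eps))$, with the degree so large that
$\|(I-P)J\|_\HS\le\eps$ for all $\theta$. The operator $JM^{-1}J^*$ is bounded
above by both $I$ and $JJ^*/\eps^2$. Taking its trace over the ranges of $P$ and
$I-P$ gives $n_\eps\le\operatorname{rank}P+1=O(\log^d(2/\eps))$.
\end{proof}

\begin{remark}[The role of ill-posedness]
The perturbation of the starting values is necessary, but it can be extremely
small. Take $d=q=1$, $\sigma(a)=\cos(\cdot+a)$ and $y_0=\cos$, so that
$\Lambda=1$, $n_\eps\le2$ and $\delta_*=0$. Since $v(0)=0$, the unperturbed
approximation stays at $\cos x$ for all $N$ and $\eps$. With $N\ge1/\eps$ and
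$\zeta=\exp(-c/\eps^2)$, however, $\calE^2=c+O(\eps^2)$. For small $c$ the
perturbed approximation thus follows $\e^{-t}\cos x$. Amplification by a factor
$\exp(c/\eps^2)$, which the sensitivity estimate in \cite[Section~3.3]{FLLN}
allows, does occur, and in this example convergence depends on it.
\end{remark}

\section{A parametric integrator for Kolmogorov equations}\label{sec:kolm}

From here on, $c$ denotes absolute constants that may differ between
occurrences.

\subsection{The equation and its data}\label{subsec:data}

Let $\calK=-\calK\subset\mathbb Z^d$ be a set of $m$ frequencies that contains
$0$. Let $\calT$ be the space of real trigonometric polynomials with these
frequencies. We consider
\begin{equation}\label{pde}
\partial_ty=\calL y+G(x,y),\qquad
\calL=\tr(\Sigma\Sigma^\top\nabla^2)+b\cdot\nabla,\qquad x\in\T^d,
\end{equation}
with $b\in\calT^d$ and a possibly singular matrix $\Sigma\in\R^{d\times d}$. The
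function $G$ is Borel measurable in $x$ and $C^1$ in $y$, with $G(x,0)=0$ and
$|\partial_yG|\le L$.

Let $P_t$ be the Markov semigroup of the diffusion process generated by $\calL$.
Errors are measured in the norm $\|\cdot\|_\nu$ of $L^2(\nu)$, where $\nu$ is
any probability measure on $\T^d$ such that
\begin{equation}\label{nu}
\int P_t\phi\,d\nu\le\e^{2Lt}\int\phi\,d\nu
\qquad\text{for all continuous }\phi\ge0\text{ and all }t\ge0 .
\end{equation}
The uniform measure qualifies if $\dv b\ge-2L$, and so does every invariant
measure. For any drift, one may also take the law of the process at an
independent standard exponential time, with an arbitrary initial distribution
and $L\ge\frac12$. Since $(P_t\phi)^2\le P_t(\phi^2)$, condition \eqref{nu}
makes $\e^{-Lt}P_t$ a strongly continuous contraction semigroup on $L^2(\nu)$.
Its generator equals $\calL-L$ on $C^2(\T^d)$.

The initial value $y_0\in L^2(\nu)$ is approximated by $F(\cdot,0)$, where
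$F(x,w)$ is a given $C^4$ network on $\T^d$ with weights $w\in\R^p$. The case
$p=0$ is allowed.

On the space $\calT^{d+1}$ of pairs $z=(X,Y)\in\calT^d\times\calT$ we use the
norms
\begin{align*}
\|z\|_0&=\sup_x\,\max\Bigl\{|Y(x)|,\ \max_i\bigl(|X_i(x)|+|\nabla X_i(x)|_1\bigr)\Bigr\},\\
\|z\|_\calB&=\max_{1\le i\le d+1}\ \sum_{k\in\calK}(1+|k|_1)\,|\wh z_i(k)| .
\end{align*}
Both are translation invariant, and $\|z\|_0\le\|z\|_\calB$. We fix one of the
two and call it $\|\cdot\|_*$. The Barron norm $\|\cdot\|_\calB$ takes the
maximum over the components, so that the Euclidean length of a drift of bounded
norm can grow with $d$. For example, the coupled oscillators
$b_i=\sum_jK_{ij}\sin(x_j-x_i+\phi_{ij})$ have
$\|(b,0)\|_\calB\le3\max_i\sum_j|K_{ij}|$.

The \emph{size of the data} is a number $s\ge3$ that bounds $d$, $p$, $m$, $L$,
$\max_{k\in\calK}|k|_1$, $\|(b,0)\|_0$, the entries of $\Sigma$, and $F$
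together with its partial derivatives up to order four. We identify $z$ with its
coefficient vector in the basis $1,\cos(k\cdot x),\sin(k\cdot x)$. Parseval's
identity gives
\begin{equation}\label{norms}
s^{-1}|z|\le\|z\|_*\le s^2|z| .
\end{equation}

\subsection{Residual network}

A network of depth $D$ has the layer weights $\omega=(\omega_1,\dots,\omega_D)$
with $\omega_l=(X_l,Y_l)\in\calT^{d+1}$. It computes
\begin{equation}\label{Psi}
\begin{gathered}
x^{D}=x,\qquad x^{l-1}=x^l+X_l(x^l)\quad(l=D,\dots,1),\\
\Psi(x,w,\omega)=F(x^0,w)\,\exp\Bigl(\sum_{l=1}^DY_l(x^l)\Bigr).
\end{gathered}
\end{equation}
Note that layer $D$ is the one next to the input. The bounds in the following
lemma do not depend on the depth.

\begin{lemma}[Derivatives of the network]\label{lem:net}
There is an absolute constant $\kappa\ge2$ with the following property. Let
$R\ge s$ and $\sum_l\|\omega_l\|_*\le1+\log R$. Then $\Psi$ and its partial
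derivatives up to order four with respect to $(x,w,\omega)$ are bounded by
$R^{\kappa-1}$. Moreover, for all $z=(X,Y)\in\calT^{d+1}$ and all $l$,
\begin{align}
|X\cdot\nabla\Psi+Y\Psi|&\le R^{\kappa-1}\|z\|_*,\label{net1}\\
\bigl|\partial_{\omega_l}\Psi[z]-X\cdot\nabla\Psi-Y\Psi\bigr|
&\le R^{\kappa-1}\|z\|_*\sum_{k\ge l}\|\omega_k\|_* .\label{net2}
\end{align}
\end{lemma}

\begin{proof}
(i) Let $M_0=1$. For $1\le j\le4$, let $M_j$ be the maximum of $1$ and the
absolute values of all partial derivatives of orders $1,\dots,j$ of the
components of $x^0,\dots,x^D$. Applying a partial derivative $\partial$ of order
$j$ to the recursion gives
\[
\partial x^{l-1}=\bigl(I+X_l'(x^l)\bigr)\partial x^l+r_l .
\]
Each component of $r_l$ is a sum of at most $s^c$ products. Such a product
consists of at most four derivatives of $x^l$ of orders between $1$ and $j-1$,
and one further factor. If $\partial$ involves no weight of layer $l$, this
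factor is a derivative of $X_l$, bounded by $s^c\|\omega_l\|_*$. Otherwise it is
a basis function or one of its derivatives, bounded by $s^c$. The second case
occurs for at most four values of $l$. Hence
\[
\sum_l|r_l|_\infty\le s^c(5+\log R)M_{j-1}^4 .
\]
In the matrix norm induced by $|\cdot|_\infty$ we have
$\|I+X_l'\|\le1+\|\omega_l\|_*$, and $\prod_l(1+\|\omega_l\|_*)\le\e R$. It
follows that
\[
M_j\le\e R\,\bigl(1+s^c(5+\log R)M_{j-1}^4\bigr),
\]
and so $M_4\le R^c$. The exponent in \eqref{Psi} is bounded by $1+\log R$. By
the same counting as for $r_l$, its derivatives up to order four are bounded by
$s^c(5+\log R)M_4^4$. The chain and product rules now bound $\Psi$ and its
derivatives by $R^c$. This also gives \eqref{net1} with the factor $R^c$.

(ii) Let $\omega^\circ=(\omega_1,\dots,\omega_{l-1},0,\dots,0)$. If the $l$th
entry of $\omega^\circ$ is replaced by $tz$, the network computes
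$\e^{tY(x)}\Psi(x+tX(x),w,\omega^\circ)$. Differentiating at $t=0$ shows that
the left-hand side of \eqref{net2} vanishes at $\omega^\circ$. The bounds of (i)
hold on the segment from $\omega^\circ$ to $\omega$. The mean value theorem and
\eqref{norms} thus give \eqref{net2} with the factor $R^c$. Finally, choose
$\kappa-1$ larger than all these exponents.
\end{proof}

\subsection{The auxiliary output}

Given a tolerance $0<\eta\le1$, we set
\[
R=s/\eta,\qquad \Gamma=\log R,\qquad \alpha=R^{-\kappa},\qquad
D=\lfloor\Gamma/\alpha\rfloor+1 .
\]
We need a smooth substitute $\ell$ for the norm, with
\begin{equation}\label{ell}
\|z\|_*\le\ell(z),\qquad \ell(0)\le\alpha/D,\qquad
|\ell'(z)\wt z|\le\|\wt z\|_* ,
\end{equation}
and with partial derivatives of orders one to four bounded by $R^c$. Let
$\tau=\alpha/(2s^3D)$. For either norm, convolution with a centered Gaussian of
covariance $\tau^2I$ has these properties, by Jensen's inequality and
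\eqref{norms}. For the Barron norm we take instead the explicit function
\begin{equation}\label{ell-B}
\ell(z)=\tau\log\sum_{i=1}^{d+1}\exp\Bigl(\frac1\tau\sum_{k\in\calK}(1+|k|_1)
\sqrt{|\wh z_i(k)|^2+\tau^2}\Bigr).
\end{equation}
It has the same properties, because the smoothed modulus and the smoothed
maximum are $1$-Lipschitz upper bounds with $j$th partial derivatives
$O(\tau^{1-j})$, and $\ell(0)\le2s^2\tau$.

Fix a smooth function $\Theta$ with $\Theta=0$ on $(-\infty,1]$, $\Theta=1$ on
$[2,\infty)$ and $0\le\Theta'\le2$. Define
\begin{equation}\label{U}
\mu_l=\sum_{k\ge l}\ell(\omega_k),\qquad
U(\omega)=\mu_1+\alpha\sum_{l=1}^D\Theta(\mu_l/\alpha).
\end{equation}
The first term of $U$ measures the total weight, and the second the depth in
use. Let
\[
\chi=1-\Theta(U-\Gamma+1),\qquad W=\chi\,\e^{\kappa U}+(1-\chi)R^\kappa .
\]
Where $U\le\Gamma$, we have $\chi=1$, $\chi'=0$, $W=\e^{\kappa U}\ge1$ and
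$W'=\kappa WU'$. Where $U>\Gamma$, we have $W\ge R^\kappa$. On the support of
$\chi$ we have $\sum_l\|\omega_l\|_*\le U\le\Gamma+1$, so that
Lemma~\ref{lem:net} applies.

We append the trivial equation $\dot y^\circ=0$, $y^\circ(0)=0$, to
\eqref{pde}. The resulting system has the form \eqref{ivp} with
\[
\calH=L^2(\nu)\times\R,\qquad A(y,y^\circ)=((\calL-L)y,0),\qquad
g(y,y^\circ)=(G(\cdot,y)+Ly,0),
\]
and $L_g=2L$. Its solution is $(y,0)$. The block has $q=d+p+Dm(d+1)$ parameters
and is given by
\begin{equation}\label{block}
\sigma(a,\xi)=\Bigl(\chi(\omega)\,\Psi(\,\cdot+\Sigma a,w,\omega),\
\eta W(\omega)\Bigr),\qquad (w,\omega)=\xi/\Lambda .
\end{equation}
It remains to fix $\Lambda$. By Lemma~\ref{lem:net} and the bounds for $\ell$,
both components of \eqref{block} and their partial derivatives up to order four
with respect to $(x,a,w,\omega)$ are globally bounded by $R^c$. Also
$q\le R^c$. The substitution $(w,\omega)=\xi/\Lambda$ with $\Lambda\ge1$ can only
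decrease derivatives. We can therefore take
\[
\Lambda=R^{c_1}
\]
with an absolute constant $c_1\ge1$ so large that \eqref{Lambda} holds for all
$N$, and that $\Lambda$ bounds $q$, the derivatives just mentioned, and the
$\calH$-norm of the Laplacian of \eqref{block} with respect to $(w,\omega)$.

We write $\Phi(\theta)=(u,u^\circ)$ for the average \eqref{Phi} and choose
\begin{equation}\label{choice}
\eps=\Lambda^{-2},\qquad\zeta=\Lambda^{-3},\qquad N\ge\Lambda^8 .
\end{equation}

\subsection{Regularized parametric implicit Euler method}

Let $t_n=nh$. In the $n$th step we draw $S$ independent points from $\nu$,
independently of $\theta_0$ and of all other steps. Let $\|\cdot\|_n$ be the
seminorm obtained from the norm of $\calH$ by replacing the integral with the
mean over these points. Exact integration is included as the case $S=\infty$.
Starting from \eqref{start}, the method computes
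\begin{equation}\label{method}
\theta_{n+1}=\theta_n+hv_n(\theta_n),\qquad (u_n,u_n^\circ)=\Phi(\theta_n),
\end{equation}
where $v_n(\theta)$ is the solution of the linear least-squares problem
\begin{equation}\label{lsq}
\|(I-hA)\Phi'(\theta)v-f(\Phi(\theta))\|_n^2+\eps^2\|v\|_\calQ^2\to\min .
\end{equation}
This is one regularized Gau\ss--Newton iteration of \cite[Section~4]{LN}, where
our $\eps^2$ corresponds to $\frac32\eps^2$. The auxiliary output contributes a
single row to \eqref{lsq}.

\section{Reduced defect of the residual network}\label{sec:reduced}

The function $U$ is designed so that some layer can always be changed at a
bounded price.

\begin{lemma}[Existence of a free layer]\label{lem:free}
If $U(\omega)\le\Gamma$, then there is a layer $l$ with
\[
\sum_{k\ge l}\|\omega_k\|_*\le2\alpha\qquad\text{and}\qquad
|\partial_{\omega_l}U(\omega)[z]|\le3\|z\|_*\quad\text{for all }z\in\calT^{d+1}.
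\]
\end{lemma}

\begin{proof}
If $\mu_l>2\alpha$ for all $l$, then $U\ge\alpha D>\Gamma$. So there is a
smallest $l$ with $\mu_l\le2\alpha$, and it has the first property. By \eqref{U},
\[
\partial_{\omega_l}U[z]=\Bigl(1+\sum_{k\le l}\Theta'(\mu_k/\alpha)\Bigr)\,
\ell'(\omega_l)z .
\]
The terms with $k<l$ vanish, since $\mu_k>2\alpha$. The second property follows
from $0\le\Theta'\le2$ and \eqref{ell}.
\end{proof}

We now verify \eqref{hyp}. The potential $V$ below is used only in the analysis.

\begin{proposition}[Reduced defect]\label{prop:reduced}
Let $V:[0,T]\to\calT$ be measurable with $\|(b,V(t))\|_*\le B$ for all $t$. Then
for all $\theta\in\calQ$ and $0\le t\le T$,
\[
\delta_*(\theta)\le\rho(t)+\lambda\,\|\Phi(\theta)-(y(t),0)\| ,
\]
where $\rho(t)=\|G(\cdot,y(t))-V(t)y(t)\|_\nu+(1+B)\eta$ and
$\lambda=8+2L+(3\kappa+3)B$.
\end{proposition}

\begin{proof}
We fix $t$ and omit it.

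(i) The Laplacian with respect to $a$ acts on the first component of
\eqref{block} as $\tr(\Sigma\Sigma^\top\nabla^2)$, and annihilates the second.
The Laplacian with respect to $\xi$ has norm at most
$\Lambda^{-2}\Lambda\le\eta$. Moreover,
\[
G(\cdot,u)-Vu=\bigl(G(\cdot,u)-G(\cdot,y)\bigr)+\bigl(G(\cdot,y)-Vy\bigr)+V(y-u).
\]
Therefore
\begin{equation}\label{red1}
\|f(\Phi(\theta))-\Xi(\theta)-(b\cdot\nabla u+Vu,\,0)\|
\le\eta+\|G(\cdot,y)-Vy\|_\nu+(L+B)\|u-y\|_\nu .
\end{equation}

(ii) Consider one block, with parameters $\theta^j=(a,\xi)$ and value
$(\psi^j,\eta W^j)$. We construct $\wt v^j\in\R^q$ with
$|\wt v^j|\le\Lambda sB$ and
\begin{equation}\label{red2}
\|\sigma'(\theta^j)\wt v^j-(b\cdot\nabla\psi^j+V\psi^j,\,0)\|
\le(3\kappa+2)B\,\eta W^j .
\end{equation}
Let $z=(X,Y)=(b,V)(\,\cdot-\Sigma a)$. Then $z\in\calT^{d+1}$, $\|z\|_*\le B$,
and
\[
b\cdot\nabla\psi^j+V\psi^j=\chi\,(X\cdot\nabla\Psi+Y\Psi)(\,\cdot+\Sigma a).
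\]

If $U>\Gamma$ for this block, take $\wt v^j=0$. By \eqref{net1}, the left-hand
side of \eqref{red2} is at most $BR^{\kappa-1}\le B\eta R^\kappa\le B\eta W^j$.

If $U\le\Gamma$, take the layer $l$ of Lemma~\ref{lem:free}. Let $\wt v^j$ equal
$\Lambda z$ in the entries of $\xi$ that belong to this layer, and zero
elsewhere. Then $|\wt v^j|\le\Lambda sB$ by \eqref{norms}. By \eqref{net2}, the
first component in \eqref{red2} is bounded by
$2\alpha BR^{\kappa-1}=2B/R\le2B\eta W^j$. The second component is
$\eta\kappa W^j\,\partial_{\omega_l}U[z]$, which is bounded by
$3\kappa B\eta W^j$. This proves \eqref{red2}.

(iii) We average \eqref{red2} over $j$. The average of $\eta W^j$ is $u^\circ$,
which is the error in the second component. Hence
\[
\|\Phi'(\theta)\wt v-(b\cdot\nabla u+Vu,\,0)\|
\le(3\kappa+2)B\,\|\Phi(\theta)-(y,0)\| .
\]
Finally, $\eps\|\wt v\|_\calQ\le sB/\Lambda\le B\eta$. Inserting $\wt v$ into
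\eqref{delta-star} and using \eqref{red1} gives the result.
\end{proof}

\section{Error bound for the fully discrete method}\label{sec:error}

\subsection{Preparation: Perturbation of the vector field}

Because of the instability of \eqref{flow}, we cannot compare discrete and
continuous trajectories. It suffices to compare the vector fields and their
derivatives at the same point.

\begin{lemma}[Stepsize and quadrature]\label{lem:pert}
Assume \eqref{choice} and $h\le1$. The fields $v$ and $v_n$ are $C^1$. They and
their first derivatives are bounded by $N^c$, uniformly in $\theta$ and in the
sample points. For every fixed $\theta\in\calQ$,
\[
\E\bigl(\|v_n(\theta)-v(\theta)\|_\calQ+\|v_n'(\theta)-v'(\theta)\|\bigr)^2
\le N^c\,(h^2+1/S).
\]
\end{lemma}

\begin{proof}
The numbers $s$, $q$, $\Lambda$ and $1/\eps$ are all at most $N$. Write the
normal equations of \eqref{delta} and \eqref{lsq} as $Mv=k$ and $M_nv_n=k_n$.
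Both matrices are symmetric and bounded below by $\eps^2I$, whatever the sample
points are.

The entries of $M-\eps^2I$ and $k$ are $\nu$-integrals of functions of
$(x,\theta)$. The entries of $M_n-\eps^2I$ and $k_n$ are sample means of the same
functions, plus terms that carry a factor $h$. All these functions and terms,
and their first derivatives with respect to $\theta$, involve at most four
derivatives of \eqref{block} and one derivative of $G$. They are therefore
bounded by $N^c$. The uniform bounds now follow from
\[
v_n=M_n^{-1}k_n,\qquad
\partial v_n=M_n^{-1}\bigl(\partial k_n-(\partial M_n)v_n\bigr),
\]
and the same formulas for $v$. Together with
$M_n^{-1}-M^{-1}=M_n^{-1}(M-M_n)M^{-1}$, these formulas also bound $v_n-v$ and
$v_n'-v'$ by $N^c$ times the sum of the absolute values of all entries of
$M_n-M$, $k_n-k$ and their first derivatives. By the variance formula for a
sample mean, each such entry has mean square at most $N^c(h^2+1/S)$.
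\end{proof}

\subsection{Global error}

\begin{theorem}[Global error bound]\label{thm:main}
There is an absolute constant $c_2$ with the following property. In the setting
of Section~\ref{sec:kolm}, let $0<\eta\le1$, let $\eps$, $\zeta$, $N$ satisfy
\eqref{choice}, and let
\[
h\le N^{-c_2},\qquad S\ge N^{2c_2}.
\]
Then, for every measurable $V:[0,T]\to\calT$ with $\|(b,V(t))\|_*\le B$, the
method \eqref{method}--\eqref{lsq} approximates the mild solution $y$ of
\eqref{pde} with the error
\begin{equation}\label{main}
\E\max_{t_n\le T}\|u_n-y(t_n)\|_\nu^2
\le C\Bigl(\eta^2+\|F(\cdot,0)-y_0\|_\nu^2
+\int_0^T\|G(\cdot,y)-Vy\|_\nu^2\,dt\Bigr).
\end{equation}
The mean integrated squared defect $\E\int_0^T\wh\delta^{\,2}$ of the piecewise
linear interpolant of the parameters $\theta_n$ obeys the same bound. The
constant $C$ depends only on $L$, $B$ and $T$.
\end{theorem}

\begin{proof}
(i) Let $\theta(t)=\theta_n+(t-t_n)v_n(\theta_n)$ for $t_n\le t\le t_{n+1}$.
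Define $\wh\delta$ and $e$ by \eqref{hat}, with $(y,0)$ as the exact solution.
By Lemma~\ref{lem:pert}, $\theta$ and $\dot\theta$ have deterministic bounds on
$[0,T]$. If $c_2$ is large enough, then $h\|v_n'\|\le\frac12$ everywhere. Each
map $\theta\mapsto\theta+(t-t_n)v_n(\theta)$ is then injective and has a positive
Jacobian determinant. For fixed sample points, the same holds for the composed
map $\varphi_t:\theta_0\mapsto\theta(t)$. The sample points are independent of
$\theta_0$, so we may apply Lemma~\ref{lem:volume} conditionally on them. This
gives
\begin{equation}\label{vol-discrete}
\frac{\eps^2}N\,\E\log\det\varphi_t'(\theta_0)
\le q\eps^2\log\frac2\zeta+\E e(t)^2 .
\end{equation}

(ii) For a sufficiently large absolute constant $c_3$, the quantity
\[
\beta_n=N^{c_3}\bigl(h+\|v_n(\theta_n)-v(\theta_n)\|_\calQ
+\|v_n'(\theta_n)-v'(\theta_n)\|\bigr)
\]
satisfies, for $t_n<t<t_{n+1}$,
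\begin{gather}
\wh\delta(t)\le\delta(\theta_n)+\beta_n,\qquad
\|\Phi(\theta(t))-\Phi(\theta_n)\|\le\beta_n,\label{loc1}\\
(t-t_n)\dv v(\theta_n)\le\log\det\bigl(I+(t-t_n)v_n'(\theta_n)\bigr)
+(t-t_n)\beta_n .\label{loc2}
\end{gather}
Indeed, \eqref{loc1} holds because $\|v_n\|_\calQ\le N^c$ and because $\Phi$,
$\Phi'$ and $f\circ\Phi$ have the Lipschitz constant $\Lambda$. For \eqref{loc2}
we use $|\log\det(I+X)-\tr X|\le qN\|X\|^2$, which holds for all matrices $X$ of
order $qN$ with $\|X\|\le\frac12$.

The point $\theta_n$ is independent of the samples drawn in step $n$, so
Lemma~\ref{lem:pert} applies to it. We can thus fix $c_2$ so large that
$\E\beta_n^2\le N^{-2}\le\eta^4$, and consequently $\E\beta_n\le\eta^2$.

(iii) Let $\rho$ and $\lambda$ be as in Proposition~\ref{prop:reduced}. That
proposition and \eqref{loc1} give
$\delta_*(\theta_n)\le\rho(t)+\lambda e(t)+\lambda\beta_n$. With \eqref{loc1}
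and Lemma~\ref{lem:div} we obtain
\[
\wh\delta(t)^2\le\frac{4\eps^2}N\dv v(\theta_n)+12\lambda^2e(t)^2+12\rho(t)^2
+2\eps^2+18\gamma^2+(2+12\lambda^2)\beta_n^2 .
\]
We integrate over $[0,t]$. By the chain rule, the logarithms in \eqref{loc2} add
up to $\log\det\varphi_t'(\theta_0)$. Taking expectations and using
\eqref{vol-discrete}, we find that \eqref{closure} holds with
$K\le C(\calE^2+\eta^2)$, where $\calE$ is given by \eqref{calE} with the
initial value $(y_0,0)$. Lemma~\ref{lem:gronwall} and \eqref{e0} bound the
squared error and defect by $C(\calE^2+\eta^2)$.

(iv) It remains to estimate $\calE$. Since $q\le\Lambda$ and $1/\Lambda\le\eta$,
the choice \eqref{choice} and the bound \eqref{neps} yield
\[
q\Lambda^2\zeta^2\le\Lambda^{-3}\le\eta^2,\qquad
q\eps^2\log\frac2\zeta\le\Lambda^{-3}\log(2\Lambda^3)\le3\eta^2,\qquad
\frac{\Lambda n_\eps}N\le\frac{\Lambda^7}N\le\eta .
\]
At $\omega=0$ we have $\mu_l\le\alpha$ for all $l$ by \eqref{ell}, and hence
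$U\le\alpha\le1\le\Gamma$. So $\sigma(0)=(F(\cdot,0),\eta W(0))$ with
$W(0)\le\e^\kappa$. Together with the formula for $\rho$, this gives
\eqref{main}.
\end{proof}

\subsection{Computational cost and nonsmooth solutions}

We count as one operation an exact arithmetic operation, the generation of a
uniform random number or of a sample from $\nu$, and the evaluation of an
elementary function, of $\Theta$ or $F$, or of one of their derivatives.

\begin{corollary}[No curse of dimensionality]\label{cor:cost}
Let $G(x,y)=V(x)y$ with $V\in\calT$ and $\|(b,V)\|_\calB\le B$, and let
$y_0=F(\cdot,0)$. For every $0<\eta\le1$, the method
\eqref{method}--\eqref{lsq} achieves
\[
\Bigl(\E\max_{t_n\le T}\|u_n-y(t_n)\|_\nu^2\Bigr)^{1/2}\le C\eta
\]
with at most $(s/\eta)^c$ parameters and $(1+T)(s/\eta)^c$ operations. The
exponent $c$ is absolute, and $C$ depends only on $L$, $B$ and $T$.
\end{corollary}

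\begin{proof}
Use the Barron norm and the function \eqref{ell-B}. The last two terms in
\eqref{main} vanish. Take $N$, $S$ and $1/h$ as small as
Theorem~\ref{thm:main} allows, so that each is at most $R^c$. A step evaluates
derivatives of \eqref{block} up to order three at $S$ points, and then forms and
solves a linear system of dimension $qN$. This takes at most $R^c$ operations.
\end{proof}

\begin{corollary}[Convergence without regularity]\label{cor:weak}
Let the equation \eqref{pde} and the measure $\nu$ be as in
Section~\ref{subsec:data}, and let $y_0\in L^2(\nu)$ be arbitrary. Use the norm
$\|\cdot\|_0$ and the parameters of Theorem~\ref{thm:main}. Then
\[
\E\max_{t_n\le T}\|u_n-y(t_n)\|_\nu^2\to0
\]
along every sequence of approximations for which $\eta\to0$,
$F(\cdot,0)\to y_0$ in $L^2(\nu)$, and the sets $\calK$ increase to
$\mathbb Z^d$.
\end{corollary}

\begin{proof}
Let $V_*=G(\cdot,y)/y$ where $y\ne0$, and $V_*=0$ elsewhere. Then $|V_*|\le L$
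and $G(\cdot,y)=V_*y$. There are continuous functions on $[0,T]\times\T^d$,
bounded by $L$, that converge to $V_*$ almost everywhere with respect to
$dt\otimes\nu$. Each of them is the uniform limit of its Fej\'er means in $x$,
which are also bounded by $L$. By dominated convergence, the integral in
\eqref{main} can thus be made arbitrarily small with $|V|\le L$, once $\calK$ is
large enough. The bound $B=\max\{L,\|(b,0)\|_0\}$ does not change along the
sequence, and hence neither does $C$.
\end{proof}

\subsection{Comparison with linear approximation}

Let $d=2n$ and $T=1$, let $\nu$ be uniform, and take
\[
\Sigma\Sigma^\top=\frac1{6d}\,I,\qquad G=0,\qquad y_0=\cos(x_1+\dots+x_n).
\]
For $\iota\in\{-1,1\}^n$, let $y_\iota$ be the solution with the drift
$b_i=\iota_i\sin x_{n+i}$, $b_{n+i}=0$ for $1\le i\le n$. These drifts are
divergence-free. Corollary~\ref{cor:cost} applies with $L=0$, $B=2$ and
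$s=d+1$, and with the same network and the same distribution of starting values
for all $\iota$.

\begin{proposition}[Lower bound for linear spaces]\label{prop:linear}
If a linear subspace $\calV\subset L^2(\nu)$ has distance at most $\frac14$ from
every $y_\iota(1)$, then $\dim\calV\ge\frac12(8/5)^{d/2}$.
\end{proposition}

\begin{proof}
The solution without diffusion is
$\phi_\iota(t,x)=\cos\sum_{i\le n}(x_i+t\iota_i\sin x_{n+i})$. For $t\le1$ we
have $|\Delta\phi_\iota|\le3n$, so that
$\|y_\iota(1)-\phi_\iota(1)\|_\nu\le3n/(6d)=\frac14$. The function
$\phi_\iota(1)$ has squared norm $\frac12$ and distance at most $\frac12$ from
$\calV$. Its projection onto $\calV$ therefore has squared norm at least
$\frac14$.

Let $\varrho=\frac1{2\pi}\int_0^{2\pi}\cos(2\sin x)\,dx
=\sum_{k\ge0}(-1)^k/(k!)^2$, which lies in $(0,\frac14)$. If $\iota$ and
$\iota'$ differ in $k$ entries, then
$\langle\phi_\iota(1),\phi_{\iota'}(1)\rangle_\nu=\frac12\varrho^k$. The row sums
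of this Gram matrix, and hence its eigenvalues, are at most
$\frac12(1+\varrho)^n\le\frac12(5/4)^n$. Summing the squared norms of the
projections over $\iota$ gives $\frac14\,2^n\le\frac12(5/4)^n\dim\calV$.
\end{proof}

This bound applies in particular to the linearization of the network at its
starting values. Corollary~\ref{cor:cost} therefore depends on the tangent space
adapting to the equation during the integration.

\begin{remark}[Scope of the results]
Linear Kolmogorov equations can also be solved at polynomial cost by Monte Carlo
simulation of the diffusion. What is new here is that the Dirac--Frenkel
integrator has this property. Our exponents are large and have not been
optimized, the bound for $C$ grows exponentially with $T(1+L+B)$, and the
stepsize restriction does not reflect the practical advantage of an implicit
method. For a nonlinear $G$, Theorem~\ref{thm:main} gives polynomial cost only
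if $G(\cdot,y)/y$ can be approximated with bounded Barron norm on a known
frequency set of polynomial size. The auxiliary output is not needed in
Corollary~\ref{cor:heat}, and we do not know whether it can be omitted in
Theorem~\ref{thm:main}. Variable diffusion coefficients and the Schr\"odinger
equation in real time remain open.
\end{remark}

\end{document}
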